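# Near-Optimal Space–Color Tradeoffs for Adversarially Robust Graph Coloring

Claude

*Autonomous unpublished manuscript*

## Abstract

Chakrabarti, Ghosh and Stoeckl proved that maintaining a $K$-coloring of an $n$-vertex graph of maximum degree $\Delta$ against an adaptive adversary requires $\Omega(n\Delta^2/K)$ bits. In semi-streaming space this forces about $\Delta^2$ colors. The best known algorithms use $O(\Delta^3)$ colors, or $O(\Delta^{5/2})$ colors given a free random oracle.

We close the first gap up to polylogarithmic factors and the second up to a factor $\Delta^{o(1)}$. Without a random oracle, we prove a stronger lower bound and give a matching algorithm. Up to polylogarithmic factors and an additive $n$, the optimal space is
$$\frac{n\Delta^2}{K}+\min\left\{\frac{n\Delta}{K^{1/3}},\ \Big(\frac{n\Delta}{K}\Big)^2\right\}.$$
In particular, semi-streaming algorithms need $\widetilde\Omega(\Delta^3)$ colors when $\Delta\le n^{1/4}$. With a random oracle, we give a semi-streaming algorithm that uses $\Delta^{2+o(1)}$ colors.

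## 1. Introduction

### 1.1 The model

The integers $n,\Delta,K$ are known in advance, with $\Delta+1\le K\le n/2$. A computationally unbounded adversary inserts distinct edges on the vertex set $[n]$ and keeps the maximum degree at most $\Delta$. Initially and after each insertion, the algorithm outputs a coloring $[n]\to[K]$. The adversary sees all outputs and may stop at any time. The algorithm *succeeds* if every output is a proper coloring of the current graph. Its success probability is taken against the worst adversary.

An algorithm with space $S$ has at most $2^S$ states. Following [CS], we distinguish three kinds of randomness.

- **Random seed.** The initial state is random. Transitions and outputs are deterministic, so all random bits count as space.
- **Random tape.** In addition, every transition may use fresh random coins. The output is a function of the state. Coins cost space only if they are remembered.
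- **Random oracle.** Transitions and outputs may read an arbitrarily long private random string, which is fixed for the whole run and costs no space.

A seed algorithm is a tape algorithm. A tape algorithm becomes an oracle algorithm after adding an $O(\log n)$-bit clock.

The notations $\widetilde O,\widetilde\Omega,\widetilde\Theta$ hide powers of $\log n$, and $\log$ is to base 2. *Semi-streaming* means space $\widetilde O(n)$.

### 1.2 Previous results

Against an oblivious adversary, $\Delta+1$ colors suffice in semi-streaming space [ACK]. For adaptive adversaries, the best known lower bound is the main theorem of Chakrabarti, Ghosh and Stoeckl.

**Theorem A** ([CGS, Theorem 4.3]). *If $\Delta\ge12\ln(4n)$ and $\Delta+1\le K\le n/2$, then every algorithm with success probability at least $1/4$ uses $\Omega(n\Delta^2/K)$ bits, even with a random oracle.*

The same paper gives an $O(\Delta^3)$-color semi-streaming oracle algorithm. It also gives an $O(\Delta^2)$-color seed algorithm with space $\widetilde O(n\sqrt\Delta)$.

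Assadi, Chakrabarti, Ghosh and Stoeckl [ACGS] obtained $O(\Delta^3)$ colors with a semi-streaming seed algorithm. With an oracle they obtained a tradeoff that includes $O(\Delta^{5/2})$ colors in space $\widetilde O(n)$, $O(\Delta^2)$ colors in space $\widetilde O(n\Delta^{1/3})$, and $O(\Delta^{7/4})$ colors in space $\widetilde O(n\sqrt\Delta)$.

The polynomial gap between these bounds is recorded as open in [CCZ]. Chakrabarti and Stoeckl [CS] separated the three kinds of randomness for missing item finding, and left open whether the oracle is needed for coloring. Much stronger lower bounds are known for deterministic algorithms [ACS], but they do not apply to robust randomized ones.

### 1.3 New results

Put
$$B=\min\left\{\frac{n\Delta}{K^{1/3}},\ \Big(\frac{n\Delta}{K}\Big)^2\right\}.$$
Throughout, $n$ is sufficiently large.

**Theorem 1 (stronger lower bound).** *Every random tape algorithm with space $S$ and success probability at least $1/4$ satisfies $\max\{S,n\}\ge B/\ln^8 n$.*

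**Theorem 2 (matching algorithm).** *There is a random seed algorithm with failure probability $O(n^{-5})$ and space $\widetilde O(n+n\Delta^2/K+B)$.*

Together with Theorem A, these results determine the whole tradeoff for both seed and tape algorithms. The optimal space $S^*$ satisfies
$$S^*+n=\widetilde\Theta(n+n\Delta^2/K+B).$$
In semi-streaming space, the optimal number of colors is $\widetilde\Theta(\min\{\Delta^3,\Delta\sqrt n,n\})$.

The next theorem shows that any polynomial improvement of Theorem A must exclude oracles, as Theorem 1 does.

**Theorem 3 (oracle algorithm).** *For every integer $s$ with $\log n\le s\le\Delta$, there is a random oracle algorithm with failure probability $O(n^{-5})$ and space $O(ns\log^2n)$ that uses*
$$O\Big(\frac{\Delta^2}{s}\,(\log s+6)^{6\lceil\log\Delta/\log s\rceil}\log^2\Delta\Big)$$
*colors. Consequently, with an oracle:*

1. *Space $O(n\log^4n)$ suffices for $O(\Delta^{2+\eta})$ colors, where $\eta=O(\log\log\log n/\log\log n)$.*
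2. *For every $K$, space $\widetilde O(n+n\Delta^2/K)\cdot2^{O(\sqrt{\log\Delta\log\log\Delta})}$ suffices.*
3. *For fixed $\varepsilon>0$ and $K\le\Delta^{2-\varepsilon}$, space $\widetilde O(n\Delta^2/K)$ suffices.*

The table compares the bounds for $\Delta\le n^{1/4}$, omitting polylogarithmic factors.

| Quantity | Previous lower bound | Previous upper bound | Now |
|---|---|---|---|
| Semi-streaming colors, seed or tape | $\Delta^2$ | $\Delta^3$ | $\Delta^3$ |
| Semi-streaming colors, oracle | $\Delta^2$ | $\Delta^{5/2}$ | $\Delta^{2+o(1)}$ |
| Space for $\Delta^2$ colors, seed or tape | $n$ | $n\Delta^{1/2}$ | $n\Delta^{1/3}$ |
| Space for $\Delta^2$ colors, oracle | $n$ | $n\Delta^{1/3}$ | $n\Delta^{o(1)}$ |

Whether the $\Delta^{o(1)}$ factor for oracle algorithms can be removed remains open.

### 1.4 Two standard facts

We identify a graph with its set of vertex pairs. A *$p$-coin* shows heads with probability $p$.

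**(F1)** If $X$ is stochastically dominated by a sum of independent indicators with total mean $\mu$, and $z\ge6\mu$, then $\Pr[X\ge z]\le2^{-z}$. A sum of at most $m$ indicators, each having probability at most $p$ given the past, is dominated by $\mathrm{Bin}(m,p)$.

**(F2)** Suppose a process adaptively selects pairs and tosses a fresh $p$-coin for each. Fix a set $J$ of pairs. The probability that at least $z$ coins are tossed for pairs in $J$, and the first $\lceil z\rceil$ of them are all tails, is at most $e^{-pz}$.

## 2. The lower bound

### 2.1 Idea

Let $\lambda=n\Delta/S$, and ignore logarithms. After reading a random graph of degree about $\Delta$, the algorithm can safely treat only a $1/\lambda$ fraction of all pairs as non-edges. These pairs form a *container*. Without an oracle, the container belongs to a known family of size $e^{O(S)}$.

The adversary learns the container from the outputs while making only $O(S)$ mistakes. Its predictions form a set $U$ of density $O(1/\lambda)$. It inserts random edges from $U$, after which the safe pairs within $U$ have overall density only $1/\lambda^2$.

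The adversary also repeatedly *probes* a small random vertex set. A probe forces the algorithm to exhibit non-edges of density $\lambda/K$ in that set. If $K\ll\lambda^3$, most of these pairs lie outside $U$. The learner therefore keeps making mistakes, which is a contradiction.

Several ingredients have precedents. Random insertions are used to shrink the set of known non-edges in [ACS], and adversaries that learn about a tape algorithm's state appear in [CS]. Lemma 4 is a density-restoring partition in the style of [GPW]. Our learner is a weighted majority algorithm [LW] with asymmetric penalties, as in [HLL]. Part (iii) of Lemma 8 is a sample compression argument [FW].

### 2.2 Parameters

Let $L=\ln n$, and suppose Theorem 1 fails. After padding the memory, we have an algorithm with $n\le S<B/L^8$. With $\lambda=n\Delta/S$, this gives
$$\lambda^3\ge KL^{24},\qquad \lambda^2S\ge K^2L^8. \tag{1}$$
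In particular, $\Delta\ge\lambda\ge L^8$ and $S\le n^2$. Theorem A gives the first of the following bounds, and (1) then gives the second:
$$\lambda\Delta=O(K),\qquad \Delta^2=O(S/L^8). \tag{2}$$

All asymptotic statements in this section are for $n\to\infty$, uniformly in the other parameters. Define
$$g=10\Big\lfloor\frac{\lambda^2S}{K^2L^3}\Big\rfloor,\qquad a=2Kg,\qquad d=\Big\lfloor\frac{\lambda}{L^5}\Big\rfloor,\qquad f=\frac{adg}{10},$$
$$r=\Big\lfloor\frac a{L^2}\Big\rfloor,\qquad T=\Big\lceil\frac{LS}r\Big\rceil,\qquad \theta=\Big\lceil\frac{LS}\Delta\Big\rceil,$$
$$p_0=\frac{\Delta}{20n},\qquad p_1=\frac{\Delta}{20\theta},\qquad p_2=\frac{20L}{g}.$$
By (1), (2) and $\lambda S=n\Delta$,
$$g\ge L^5,\qquad a=\Theta\Big(\frac{n\lambda\Delta}{KL^3}\Big)=O\Big(\frac n{L^3}\Big),\qquad T=\Theta\Big(\frac{L^3S}a\Big),\qquad p_1=\Theta\Big(\frac{\Delta^2}{LS}\Big). \tag{3}$$
Thus $p_0,p_1,p_2<1/2$ and $a\le n/2$, and both $d$ and $r$ tend to infinity.

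### 2.3 Containers

The adversary first inserts a random graph $G_0$ in a fixed order. Each pair belongs to $G_0$ independently with probability $p_0$. Let $\sigma_0$ be the algorithm's state afterwards.

**Lemma 4.** *There are at most $e^{4S}$ disjoint events, called cells, that are determined by $(\sigma_0,G_0)$ and have total probability $1-o(1)$. The state $\sigma_0$ is constant on each cell. Each cell $c$ has a set of pairs $H_c$, its container, such that $|H_c|\le4S/p_0$ and, for every set $F$ of pairs,*
$$\Pr[G_0\cap F=\varnothing\mid c]\le e^{-p_0|F\setminus H_c|/2}. \tag{4}$$

*Proof.* For each state $\sigma$, start with the event $\mathcal R=\{\sigma_0=\sigma\}$. While $\Pr[\mathcal R]\ge e^{-2S}$, choose a set $H$ maximizing
$$\Pr[\mathcal R\text{ and }G_0\cap H=\varnothing]\cdot e^{p_0|H|/2}.$$
Make $c=\mathcal R\cap\{G_0\cap H=\varnothing\}$ a cell with container $H$, and remove $c$ from $\mathcal R$.

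Comparing $H$ with $H\cup F$ gives (4). Comparing $H$ with $\varnothing$, and using $\Pr[c]\le e^{-p_0|H|}$, gives
$$e^{-2S}\le\Pr[c]\,e^{p_0|H|/2}\le e^{-p_0|H|/2}.$$
Hence $|H|\le4S/p_0$ and $\Pr[c]\ge e^{-4S}$. The latter inequality bounds the number of cells. The uncovered probability is at most $2^Se^{-2S}=o(1)$. ∎

The list of cells and containers depends only on the algorithm and the parameters, so the adversary knows it. From now on, $H$ denotes the container of the cell that actually occurs. If no cell occurs, put $H=\varnothing$.

### 2.4 The adversary

**A probe** is the following procedure. Choose a uniformly random $a$-element set $A\subseteq[n]$, put $F=\varnothing$, and perform $d$ rounds. In each round:

1. Restrict the current output coloring to $A$. By a fixed rule, cut each color class into groups of exactly $g$ vertices, discarding fewer than $g$ vertices per class. Let $P$ be the set of pairs that lie within groups.
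2. If $|P\setminus F|<ag/10$, the probe *fails* and returns $\varnothing$.
3. Otherwise, add the first $ag/10$ pairs of $P\setminus F$ to $F$. Toss a $p_2$-coin for each of them, and insert those that get heads.

A probe that does not fail returns $F$. This is a graph on $A$ with exactly $f$ pairs and maximum degree at most $dg$.

For a tape algorithm, the distribution of the returned graph, given the entire past, depends only on the algorithm's state $\sigma$ at the start of the probe. Call this distribution $\mathcal D_\sigma$. Since $A$ is uniform, every fixed pair $e$ satisfies
$$\Pr_{F\sim\mathcal D_\sigma}[e\in F]\le(a/n)^2. \tag{5}$$

**The experiment.** After inserting $G_0$, give every cell weight 1, and initialize three sets of pairs $Y\subseteq Z\subseteq U$ to be empty. A pair is *popular* if the cells whose containers include it carry at least half of the current total weight. For $t=1,\dots,T$, perform the following step.

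- **Probe.** Run a probe. Let $A_t$ be its vertex set and $F_t$ the graph it returns. If it fails, skip the rest of the step.

- **Learn.** Repeat (a) and (b) $r$ times.

  (a) While some pair outside $U$ is popular, add the first such pair to $U$. Multiply by $1-p_0$ the weight of every cell whose container includes that pair.

  (b) Draw a uniformly random $e\in F_t$. If $e\notin U$, call the draw a *mistake*, and halve the weight of every cell whose container does not include $e$.

  After the $r$ repetitions, add all of $F_t$ to $U$.

- **Insert.** Go through the pairs that entered $U$ during this step, in a fixed order. If both endpoints of a pair have degree less than $\theta$ in $Z$, add the pair to $Z$ and toss a $p_1$-coin. On heads, add the pair to $Y$, and insert it unless it belongs to $G_0$ or was already inserted by a probe.

Let $N_t$ be the set of pairs added by rule (a) in step $t$. Let $U_t,Z_t,Y_t$ be the three sets at the end of step $t$.

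We extend the algorithm's transitions arbitrarily to all combinations of state and edge. The experiment is then defined even if an insertion is illegal. Let $\mathcal E$ be the event that all outputs are proper and no probe fails.

**Lemma 5.** *We have $\Pr[\mathcal E]\ge1/4-o(1)$. On $\mathcal E$, each $F_t$ is disjoint from $G_0\cup Y_{t-1}$.*

*Proof.* We first bound the degree of a vertex $v$. Its degrees in $G_0$ and in $Y_T$ are each dominated by a binomial variable of mean at most $\Delta/20$. By (F1), each is less than $\Delta/3$ except with probability $2^{-\Delta/3}$.

The number of probes containing $v$ is binomial with mean $Ta/n=\Theta(L^3S/n)$. It is therefore at most $6Ta/n$ except with probability $2^{-\Omega(L^3)}$. Each probe tosses at most $dg$ coins at $v$. The expected number of heads among $6(Ta/n)dg$ such coins is $O(L^4dS/n)=O(\Delta/L)$. By (F1) and a union bound over vertices, the maximum degree stays at most $\Delta$ with probability $1-o(1)$.

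As long as all outputs are proper, no edge is repeated. Indeed, a probe round inserts only pairs that were monochromatic at its start, and the insertion stage checks for repetitions. Now consider the legal adversary that follows the experiment but stops just before an illegal insertion. The algorithm succeeds against it with probability at least $1/4$. Hence all outputs in the experiment are proper with probability at least $1/4-o(1)$.

Next consider a probe round. The groups cover at least $a-Kg=a/2$ vertices, so $|P|\ge a(g-1)/4\ge ag/5$. Failure therefore implies $|P\cap F|\ge ag/10$. If the current coloring is proper, all coins tossed in this probe for pairs of $P\cap F$ were tails. Given $A$, there are at most $K^a$ possibilities for $P$. By (F2), the probe fails at a proper coloring with probability at most
$$K^ae^{-p_2ag/10}\le n^{-a}.$$
A union bound over the $T\le n^3$ probes proves the first claim.

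Finally, each pair in $F_t$ is monochromatic at a time when all of $G_0\cup Y_{t-1}$ has been inserted. This proves the second claim. ∎

### 2.5 The learner makes few mistakes

Put $k=\Delta^2$ and $x=6kL/p_0=120n\Delta L$. We first show that almost all returned pairs lie in $H$. This needs some care, because the adversary consults $G_0$ when it avoids repeated edges.

**Lemma 6.** *The probability that $\mathcal E$ holds and $|(F_1\cup\dots\cup F_T)\setminus H|>x$ is $o(1)$.*

*Proof.* Let $\omega$ consist of all randomness used by the algorithm and the adversary after $G_0$ has been inserted. It is independent of $(\sigma_0,G_0)$.

For a state $\sigma$ and a set $D$ of pairs, let $\mathrm{Run}(\sigma,D,\omega)$ be the execution of the $T$ steps from state $\sigma$, with the test "belongs to $G_0$" replaced by "belongs to $D$". The real execution is $\mathrm{Run}(\sigma_0,G_0,\omega)$. There are at most $n^{2k}$ sets $D$ with $|D|\le k$, and $n^{2k}\le2^S$ by (2).

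Let $D^*$ consist of the first $k$ pairs of $G_0$ that enter $Y$ in the real execution, or all such pairs if there are fewer. The real execution agrees with $\mathrm{Run}(\sigma_0,D^*,\omega)$ until a pair of $G_0\setminus D^*$ enters $Y$. We claim that they agree throughout with probability $1-o(1)$.

Put $y=\Delta\theta\ge LS$. For fixed $(\sigma,D,\omega)$, the final set $Z$ is fixed and has at most $n\theta/2$ pairs. Thus $\mathbb E|Z\cap G_0|\le y/40$. By (F1), except with probability $2^{2S-y}=o(1)$, we have $|Z\cap G_0|<y$ in $\mathrm{Run}(\sigma,D,\omega)$ simultaneously for all $\sigma$ and all $|D|\le k$.

Suppose this holds and $k$ pairs of $G_0$ enter $Y$ in the real execution. The two executions agree up to that moment. So there are at least $k$ heads among the first $y$ of the $p_1$-coins tossed for pairs of $G_0$. Since $p_1y=k/20$, this has probability at most $2^{-k}$. The claim follows.

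Now condition on a cell $c$ and on $\omega$. For each fixed $D$, the union $F^D$ of the graphs returned in $\mathrm{Run}(\sigma_0,D,\omega)$ is fixed. By (4), the probability that some $D$ with $|D|\le k$ satisfies both $F^D\cap G_0=\varnothing$ and $|F^D\setminus H_c|>x$ is at most
$$n^{2k}e^{-p_0x/2}=n^{-k}.$$
The lemma follows from the claim and Lemmas 4 and 5. ∎

Let $M$ be the total number of mistakes, and put $u=31S/p_0$.

**Lemma 7.** *With probability at least $1/4-o(1)$, the event $\mathcal E$ holds, $M\le52S$, and $|U_T|\le u$.*

*Proof.* The weight of the true cell is halved in step $t$ only when a draw lands in $F_t\setminus(H\cup U_{t-1})$. These sets are disjoint for different $t$, because $F_t\subseteq U_t$.

Count such draws only in steps for which $|(F_1\cup\dots\cup F_t)\setminus H|\le x$. This condition is decided before the draws of step $t$. The expected count is therefore at most
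$$\frac{rx}{f}=O\Big(\frac{n\Delta}{Ldg}\Big)=O\Big(\frac{SL^4}{g}\Big)=O(S/L).$$
By Markov's inequality and Lemmas 4–6, the following all hold with probability at least $1/4-o(1)$: some cell occurs, $\mathcal E$ holds, $|\bigcup_tF_t\setminus H|\le x$, and the true cell's weight is halved at most $S$ times. Assume that they do.

Each pair enters $U$ at most once. The final weight of the true cell is thus at least
$$2^{-S}(1-p_0)^{|H|}\ge e^{-9S}.$$
The total weight starts at no more than $e^{4S}$. Each addition by rule (a) multiplies it by at most $1-p_0/2$. Each mistake multiplies it by at most $3/4$, because after rule (a) no pair outside $U$ is popular. Therefore
$$\frac{p_0}{2}\sum_t|N_t|+\frac M4\le13S.$$
This gives $M\le52S$. It also gives $|U_T|\le26S/p_0+|H|+x\le u$, since $6kL\le S$ by (2). ∎

### 2.6 The learner makes many mistakes

Call step $t$ *typical* if its probe does not fail and
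$$F_t\cap Y_{t-1}=\varnothing,\qquad |Z_{t-1}|\le u,\qquad |N_t|\le2u/T.$$
The sets $N_t$ are disjoint subsets of $U_T$. So on the event of Lemma 7, at least $T/2$ steps are typical.

**Lemma 8.** *Uniformly in $t$, the probability that step $t$ is typical and $|F_t\cap(U_{t-1}\cup N_t)|>3f/10$ is $o(1)$.*

*Proof.* We split $U_{t-1}\cup N_t$ into three parts. For each part, we show that the probability that the step is typical and $F_t$ has more than $f/10$ pairs in that part is $o(1)$.

**(i) The part $U_{t-1}\setminus Z_{t-1}$.** Condition on the past before step $t$, and assume $|Z_{t-1}|\le u$. Every pair in this part has an endpoint of degree $\theta$ in $Z_{t-1}$. There are at most $2u/\theta=O(n/L)$ such vertices, so $A_t$ contains $O(a/L)$ of them in expectation. The expected number of pairs of $F_t$ touching them is $O(adg/L)=O(f/L)$. Markov's inequality finishes this case.

**(ii) The part $Z_{t-1}$.** Call a graph $F$ *evasive* if $F\cap Y_{t-1}=\varnothing$ and $|F\cap Z_{t-1}|\ge f/10$. For a fixed state $\sigma$, let $\pi_\sigma$ be the probability that a sample from $\mathcal D_\sigma$ is evasive. This is a random variable determined by $(Y_{t-1},Z_{t-1})$.

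Let $q=\lceil n^2/(40La^2)\rceil$. Take $q$ independent samples from $\mathcal D_\sigma$, independently of the experiment, and let $J$ be their union.

Before any one of these samples is drawn, the union of the earlier ones has at most $(q-1)f$ pairs. By (5), the new sample shares at most $f/(40L)$ pairs with that union in expectation. So it shares at least $f/20$ pairs with probability at most $1/(2L)$.

Consequently, given any outcome of the experiment with $\pi_\sigma\ge1/L$, each sample has conditional probability at least $1/(2L)$ of being evasive and contributing at least $f/20$ new pairs of $Z_{t-1}$. With conditional probability at least $(2L)^{-q}$, we then have
$$J\cap Y_{t-1}=\varnothing\quad\text{and}\quad|J\cap Z_{t-1}|\ge qf/20. \tag{6}$$
On the other hand, $J$ is independent of the experiment. By (F2), event (6) has probability at most $e^{-p_1qf/20}$. Hence
$$\Pr[\pi_\sigma\ge1/L]\le\big(2L\,e^{-p_1f/20}\big)^q. \tag{7}$$

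By (1) and (3),
$$p_1f=\Theta\Big(\frac{\Delta^2g\lambda^3}{KL^9}\Big)=\Omega(L^{15}),\qquad
qp_1f=\Omega\Big(\frac{p_1n^2d}{LK}\Big)=\Omega\Big(\frac{S\lambda^3}{KL^7}\Big)=\Omega(SL^{17}).$$
We can therefore sum (7) over all $2^S$ states. With probability $1-o(1)$, every state satisfies $\pi_\sigma<1/L$. Given the past, $F_t$ has distribution $\mathcal D_\sigma$ for the current state $\sigma$. So $F_t$ is evasive with probability $o(1)$.

**(iii) The part $N_t$.** Condition on the past before step $t$. Then $N_t$ is determined by the sequence of $r$ pairs drawn in rule (b). It thus belongs to a family of at most $n^{2r}\le e^{2a/L}$ graphs, and this family is fixed before $A_t$ is chosen.

Put $\varepsilon=10^{-4}$. Fix a graph $N$ in the family with $|N|\le2u/T$. By (3),
$$\frac{2u}T=O\Big(\frac{n^2\lambda}{KL^6}\Big),\qquad\text{whereas}\qquad\frac{n^2dg}{a}=\Theta\Big(\frac{n^2\lambda}{KL^5}\Big).$$
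So $|N|\le\varepsilon^3n^2dg/a$.

Call a vertex *high* if its degree in $N$ exceeds $\varepsilon^2ndg/a$. There are at most $2\varepsilon n$ high vertices. Sample the vertices of $A_t$ one at a time without replacement. Call a sampled vertex *bad* if it is high, or if it has more than $\varepsilon dg$ neighbors in $N$ among the earlier non-high vertices.

The earlier non-high vertices have total degree at most $\varepsilon^2ndg$. So at most $\varepsilon n$ vertices meet the second condition. Each sampled vertex is therefore bad with conditional probability at most $3\varepsilon n/(n-a)\le6\varepsilon$. By (F1), fewer than $36\varepsilon a$ vertices are bad, except with probability $2^{-36\varepsilon a}$.

In that case, consider any graph $F$ on $A_t$ of maximum degree at most $dg$. At most $36\varepsilon adg$ of its pairs touch bad vertices. Charge every other pair of $F\cap N$ to its later endpoint; there are at most $\varepsilon adg$ such pairs. Thus
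$$|F\cap N|\le37\varepsilon adg\le f/10.$$
Since $e^{2a/L}2^{-36\varepsilon a}=o(1)$, with probability $1-o(1)$ this holds for all such $N$ simultaneously. This includes $N_t$ if the step is typical. ∎

**Proof of Theorem 1.** In step $t$, count the draws that are made while $|F_t\cap U|\le3f/10$ and that land in $U$. This count is dominated by $\mathrm{Bin}(r,3/10)$, so it is at most $r/2$ with probability $1-o(1)$. During all draws of the step we have $U\subseteq U_{t-1}\cup N_t$. By Lemma 8, the probability that step $t$ is typical but has fewer than $r/2$ mistakes is $o(1)$.

By Markov's inequality, with probability $1-o(1)$ there are at most $T/4$ such steps. With positive probability, this holds together with the event of Lemma 7. Then at least $T/4$ steps have at least $r/2$ mistakes each, so
$$52S\ge M\ge rT/8\ge LS/8.$$
This is false for large $n$. ∎

## 3. Dispensing fresh labels

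Sections 3 and 4 do not use the notation of Section 2.

Our algorithms build on buffering and sketch switching [BJWY, CGS], and on the hash blocks and the slow/fast vertex split of [ACGS]. The stream is divided into epochs. A vertex that receives many edges in an epoch needs a hash function whose value at that vertex is still secret.

Three requirements compete here. There must be few hash functions in total, few of them may be in use in any one epoch, and each vertex must remember compactly which ones it can still use. The following object meets all three.

**Definition.** An *$(E,R)$-dispenser* consists of a label set $\Lambda$, fixed *menus* $\Lambda_1,\dots,\Lambda_E\subseteq\Lambda$, and a deterministic online procedure with these properties:

- It receives at most $R$ requests, at strictly increasing times in $[E]$.
- Its memory state determines a set of *fresh* labels. Initially all labels are fresh, and the set only shrinks.
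- It answers a request at time $t$ with a label from $\Lambda_t$ that is fresh just before the request and is not fresh afterwards.

The dispenser has *parameters* $(\Gamma,W,\mu)$ if $|\Lambda|\le\Gamma R$, every menu has size at most $W$, and it uses at most $\mu$ bits of memory.

A counter is a dispenser with parameters $(1,R,O(\log 2R))$. To obtain small menus, we use the following lemma on online matching. It follows the layered-expander construction in [MRS], and we include the proof.

**Lemma 9.** *Let $q\le b$ be powers of two. There is a set of at most $4q$ slots, and for each index in $[b]$ a list of at most $(\log b+1)(\log b+5)$ slots, with the following property. Any sequence of at most $q$ distinct indices can be assigned distinct slots from their lists online, remembering only which slots are occupied.*

*Proof.* For each $k=q,q/2,\dots,1$, create a layer of $2k$ slots. Each index chooses $w=\log b+5$ independent uniform slots in the layer. Let $k'=\lceil k/2\rceil$. The probability that some $k'$ indices have all their choices within some set of $k$ slots is at most
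$$b^{k'}2^{2k}2^{-wk'}\le(16b\,2^{-w})^{k'}<1.$$
For each layer, fix choices for which this does not happen.

An arriving index tries the layers in decreasing order of $k$, and takes its first unoccupied choice. Suppose at most $k$ indices reach layer $k$. Then at most $k$ slots of that layer are ever occupied, and every rejected index has all its choices among them. So fewer than $\lceil k/2\rceil$ indices are rejected. By induction, no index is rejected by the last layer. ∎

Call this structure a *$q$-matcher*. Its lists take $b\cdot\mathrm{polylog}(b)$ bits and can be found by exhaustive search. All matchers with the same parameters share the same lists.

**Lemma 10.** *For powers of two $b\ge2$ and $R\ge1$, and every integer $\ell\ge0$, there is a $(b^\ell,R)$-dispenser with*
$$\Gamma=W=(\log b+5)^{3\ell},\qquad\mu=O\big(1+\ell(b+\log R)\big).$$

*Proof.* We use induction on $\ell$, for all $R$ simultaneously. Write $\gamma_\ell=(\log b+5)^{3\ell}$. For $\ell=0$ there is at most one request, and one label suffices.

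For $\ell\ge1$, divide time into $b$ intervals of length $b^{\ell-1}$. Let $R_0=\max\{1,R/b\}$. Divide the requests within each interval into consecutive *batches* of capacities $R_0,2R_0,4R_0,\dots,R$. A batch is opened when its first request arrives. There are at most $\log b+1$ different capacities.

The number of intervals that open a batch of capacity $\rho$ is at most
$$q_\rho=\min\{b,2R/\rho\}.$$
For $\rho=R_0$, this holds because at most $\min\{b,R\}$ intervals contain a request. For $\rho>R_0$, it holds because each such interval has already filled a batch of capacity $\rho/2$.

Keep one $q_\rho$-matcher for each capacity $\rho$. When interval $i$ opens a batch of capacity $\rho$, submit $i$ to that matcher and obtain a slot $y$. Discard the previous inner dispenser, if there is one, and start a new $(b^{\ell-1},\rho)$-dispenser. Pass the requests of the batch to it, measuring time from the start of the interval. When it returns a label $\tau$, answer with the label $(\rho,y,\tau)$.

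Declare $(\rho,y,\tau)$ fresh in either of two cases:

- slot $y$ of the matcher for $\rho$ is unoccupied;
- $(\rho,y)$ belongs to the current batch, and $\tau$ is fresh in the inner dispenser.

This set only shrinks. Each issued label is fresh just before its request and is not fresh afterwards.

The number of labels is at most
$$\sum_\rho4q_\rho\cdot\gamma_{\ell-1}\rho\le8(\log b+1)\gamma_{\ell-1}R\le\gamma_\ell R.$$
A label that can be issued at a given time is specified by a capacity, a slot in that interval's list, and a label in the corresponding inner menu. So each menu has size at most
$$(\log b+1)^2(\log b+5)\gamma_{\ell-1}\le\gamma_\ell.$$

The occupied slots take $\sum_\rho4q_\rho=O(b)$ bits to record. The description of the current batch takes $O(\log b+\log R)$ bits. Only one inner dispenser is kept at a time, which gives the memory bound. ∎

## 4. The coloring algorithms

### 4.1 A common algorithm

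Fix integers $s$ and $d$ with $\log n\le s\le\Delta$ and $d\ge s$. Divide the stream into *epochs* of $ns$ edges. There are at most $E=\lceil\Delta/s\rceil$ epochs. A *buffer* holds all edges of the current epoch.

Let $\beta(v)$ be the degree of $v$ in the buffer. The vertex $v$ is *slow* if $\beta(v)\le d$. Otherwise it is *fast*, and it has *class* $j\ge1$ if
$$2^{j-1}d<\beta(v)\le2^jd.$$
Only classes with $2^{j-1}d<\Delta$ are needed, and there are at most $J=\lceil\log2\Delta\rceil$ of them.

Write $\langle z\rangle$ for the least power of two that is at least $z$. A vertex enters class $j$ at most once per epoch, and in at most
$$R_j=\big\langle\Delta/(2^{j-1}d)\big\rangle$$
epochs overall. For each $j$, fix an $(E,R_j)$-dispenser with parameters $(\Gamma,W,\mu)$, where $\Gamma\le n^{O(1)}$. Every vertex runs its own copy of each of these dispensers.

**Randomness.** Put
$$C_0=\langle E\Delta/s\rangle,\qquad C_j=\langle J\Gamma R_j\Delta/s\rangle.$$
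The algorithm uses two independent sources of randomness:

- independent functions $h_1,\dots,h_E:[n]\to[C_0]$, each drawn from a $(6s+1)$-wise independent family;
- a *table* of independent uniform entries $g_{j,\tau}(v)\in[C_j]$, one for every class $j$, label $\tau$ of that class, and vertex $v$.

**Processing an edge $uv$.** Besides the buffer, the algorithm keeps a permanent edge set $Q$, initially empty.

1. If the buffer is full, empty it and begin the next epoch. Let $t$ be the current epoch.
2. Add $uv$ to $Q$ if at least one of the following holds:
   - **(a)** $h_{t'}(u)=h_{t'}(v)$ for some $t'>t$;
   - **(b)** $g_{j,\tau}(u)=g_{j,\tau}(v)$ for some $j$ and some label $\tau$ that is fresh in the class-$j$ dispensers of both $u$ and $v$.
3. Add $uv$ to the buffer. If an endpoint thereby enters class $j$, it requests a label from its class-$j$ dispenser at time $t$. This becomes its current label.

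**Output.** Partition the vertices into *blocks* as follows.

- A slow vertex $v$ belongs to block $(0,h_t(v))$.
- A vertex $v$ of class $j$ with current label $\tau$ belongs to block $(j,i,g_{j,\tau}(v))$. Here $i\in[W]$ is the position of $\tau$ in the class-$j$ menu for time $t$.

Give the blocks disjoint palettes. Color each block greedily in vertex order, using the edges in the buffer and in $Q$.

We first analyze the algorithm with no limit on the size of $Q$ or of the palettes. We may assume that the adversary is deterministic.

**Lemma 11.** *Every edge whose endpoints lie in the same block is in the buffer or in $Q$. Hence every output is proper. Moreover, the output is determined by the stream so far, the current function $h_t$, and the entries $g_{j,\tau}(v)$ for labels $\tau$ already issued to $v$ in class $j$.*

*Proof.* Edges of the current epoch $t$ are in the buffer. Consider an edge from an earlier epoch whose endpoints now share a block. If they are slow, rule (a) stored the edge. If they are fast, they received the same label in the same class during epoch $t$. That label was fresh at both endpoints when the edge arrived, so rule (b) stored the edge.

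The greedy procedure therefore sees exactly the subgraph of the input induced by each block. Its result depends only on the input graph and the block names. The dispenser states are determined by the stream, which proves the last claim. ∎

Thus, although $Q$ depends on secret hash values, the outputs reveal nothing about those values.

**Lemma 12.** *With probability at least $1-2n^{-5}$, the maximum degree of $Q$ never exceeds $12s$.*

*Proof.* Fix a vertex $v$ and put $k=6s$. We show that each of the two rules stores at least $k$ edges at $v$ with probability at most $2^{-k}\le n^{-6}$. A union bound then proves the lemma.

*Rule (a).* Condition on the table. Let $X_t$ count the edges $uv$ that arrive in epochs before $t$ and satisfy $h_t(u)=h_t(v)$. Rule (a) stores at most $X=\sum_tX_t$ edges at $v$.

By Lemma 11, the functions $h_1,\dots,h_{t-1}$ determine all edges of the epochs before $t$. They also determine $X_1,\dots,X_{t-1}$. Since $h_t$ is $(k+1)$-wise independent, for $0\le i\le k$ we have
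$$\mathbb E\left[\binom{X_t}{i}\ \middle|\ h_1,\dots,h_{t-1}\right]\le\binom\Delta iC_0^{-i}.$$
Expand $\binom Xk$ by Vandermonde's identity, and apply this bound for $t=E,E-1,\dots,1$ in turn. We obtain
$$\Pr[X\ge k]\le\mathbb E\binom Xk\le\binom{E\Delta}kC_0^{-k}\le(es/k)^k\le2^{-k}.$$

*Rule (b).* Condition on $h_1,\dots,h_E$. By Lemma 11, the interaction can be generated by a simulation that knows the whole input graph and reads $g_{j,\tau}(u)$ only when $\tau$ is issued to $u$ in class $j$. Let the simulation read all remaining entries at the end. The edges satisfying rule (b) are then determined by the transcript and the table.

Modify the simulation using independent uniform variables $\xi_{j,\tau,i}\in[C_j]$ for $i\in[\Delta]$. When the $i$th edge $u_iv$ at $v$ arrives, overwrite $g_{j,\tau}(u_i)$ by $\xi_{j,\tau,i}$ for every $(j,\tau)$ that is fresh at $u_i$.

These entries have not yet been read. In both simulations, every entry is uniform when it is read, given all earlier reads. So the joint distribution of the transcript and the final table is unchanged. Also, each entry is overwritten at most once, because the neighbors $u_i$ are distinct. The entries of $v$ are never overwritten.

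With respect to the final table, the edge $u_iv$ can satisfy rule (b) only if $\xi_{j,\tau,i}=g_{j,\tau}(v)$ for some $(j,\tau)$. The number of such edges is therefore at most
$$\sum_{j,\tau}\sum_{i=1}^\Delta\mathbf 1\big[\xi_{j,\tau,i}=g_{j,\tau}(v)\big].$$
Given the entries of $v$, this is a sum of independent indicators with mean at most $\sum_j\Gamma R_j\Delta/C_j\le s$. Now apply (F1). ∎

The actual algorithm gives up if the degree bound of Lemma 12 is violated. Its failure probability is at most $2n^{-5}$.

**Number of colors.** A slow block has maximum degree at most $d+12s\le13d$. A block of class $j$ has maximum degree at most $13\cdot2^jd$. Since $R_j2^jd=O(\Delta)$, it suffices to use a fixed palette of size
$$C_0(13d+1)+\sum_jWC_j(13\cdot2^jd+1)=O\Big(\frac{d\Delta^2}{s^2}+\frac{\Gamma W\Delta^2\log^2\Delta}{s}\Big). \tag{8}$$

**Space.** The buffer, the set $Q$ and the current labels take $O(ns\log n)$ bits. The functions $h_t$, implemented as random polynomials over a field of characteristic two, take $O(Es\log n)=O(\Delta\log n)$ bits. The shared matcher lists are negligible, because we always take $b<2s$. Excluding the table, the space is
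$$O(ns\log n+nJ\mu). \tag{9}$$
The number of bits in the table is
$$O\big(n\Gamma(\Delta/d)\log n\big). \tag{10}$$

In the following proofs, if a prescribed value of $s$ exceeds $\Delta$, we instead store the whole graph and use $\Delta+1$ colors. This takes $O(ns\log n)$ bits.

### 4.2 Proof of Theorem 3

Read the table from the oracle, and take $d=s$. Use Lemma 10 with $b=\langle s\rangle$ and $\ell=\lceil\log\Delta/\log s\rceil$, so that $b^\ell\ge E$. Then
$$\Gamma W\le(\log s+6)^{6\ell},\qquad\mu=O(s\log n).$$
Since $s\le\Delta$, we have $\ell\le2\log\Delta/\log s$. Hence
$$\Gamma W\le\Delta^{12\log(\log s+6)/\log s}, \tag{11}$$
and in particular $\Gamma\le n^{O(1)}$. Equations (8) and (9) give the main statement.

For part 1, take $s=\lceil\log^2n\rceil$ and use (11).

For part 2, we may assume $\Delta\ge\log n$. Put $z=\sqrt{\log\Delta\log\log\Delta}$. For $2^z\le s\le\Delta$, the bound (11) is $2^{O(z)}$. Take $s=\lceil(1+\Delta^2/K)\,2^{Cz}\log^2n\rceil$ for a sufficiently large constant $C$.

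For part 3, take $s=\lceil(\Delta^2/K)\log^Cn\rceil$. Then $s\ge\Delta^\varepsilon$, so $\ell\le\lceil1/\varepsilon\rceil$ and $\Gamma W\le(\log n+6)^{6\lceil1/\varepsilon\rceil}$. For a sufficiently large $C=C(\varepsilon)$, the bound (8) is at most $K$. ∎

### 4.3 Proof of Theorem 2

For each integer $s$ with $\log n\le s\le\Delta$, we give two seed algorithms with space $\widetilde O(ns)$.

**First algorithm.** Take $d=\max\{s,\lceil\Delta/s\rceil\}$, and store the table in memory. The choice of dispenser depends on $s$.

- If $s\le\Delta^{1/3}$, use counters. Then $\Gamma=1$ and $W\le2s$. The second term of (8) is $\widetilde O(\Delta^2)$, which is $\widetilde O(\Delta^3/s^3)$.
- If $s>\Delta^{1/3}$, then $E\le s^2$. Use Lemma 10 with $b=\langle s\rangle$ and $\ell=2$. Then $\Gamma$ and $W$ are polylogarithmic, and $\mu=O(s)$.

In both cases, (9) and (10) are $\widetilde O(ns)$. The number of colors is
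$$\widetilde O\big(\Delta^2/s+\Delta^3/s^3\big). \tag{12}$$

**Second algorithm.** Drop the table, the dispensers and rule (b). Give each fast vertex a color of its own, determined by its rank among the fast vertices. There are at most $2ns/d$ fast vertices at any time. The analysis of the slow vertices in Lemmas 11 and 12 is unchanged.

With $d=\max\{s,\lceil\sqrt{ns^3}/\Delta\rceil\}$, the number of colors is
$$O\Big(\frac{d\Delta^2}{s^2}+\frac{ns}d\Big)=O\Big(\frac{\Delta^2}s+\Delta\sqrt{\frac ns}\Big). \tag{13}$$

**Choice of $s$.** For a sufficiently large constant $C$, take
$$s=\left\lceil\Big(1+\frac{\Delta^2}K+\min\Big\{\frac\Delta{K^{1/3}},\frac{n\Delta^2}{K^2}\Big\}\Big)\log^Cn\right\rceil.$$
If the first term attains the minimum, then (12) is at most $K$. Otherwise (13) is at most $K$. In either case the space is $\widetilde O(ns)=\widetilde O(n+n\Delta^2/K+B)$. ∎
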